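\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Birkhoff spectra on self-affine symbolic spaces]{An elementary multifractal analysis of Birkhoff averages on self-affine symbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Barral and Mensi, the Hausdorff spectrum of an almost-multiplicative function on a self-affine symbolic space is the Legendre transform of a differentiable concave function. We give a short proof that rests on probability vectors on words of finite length, and uses neither ergodic theory nor a variational principle. Differentiability comes from the parallelogram law. One application of the strong law of large numbers gives the lower bound on the whole spectrum, endpoints included. The spectra of quasi-Bernoulli measures, and of Birkhoff averages of Dini potentials on Sierpinski carpets, follow.
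\end{abstract}
\maketitle

\section{Introduction}

Consider a potential $\varphi$ on a full shift with shift map $\sigma$, and its Birkhoff sums $S_n\varphi=\varphi+\dots+\varphi\circ\sigma^{n-1}$. Multifractal analysis asks for the function
$$
\alpha\mapsto \dim\Big\{z:\ \lim_{n\to\infty}\frac{S_n\varphi(z)}{n}=\alpha\Big\},
$$
where $\dim$ is the Hausdorff dimension. For the usual metric the balls are the cylinders, and the answer is a Legendre transform of the topological pressure. The same is true when $e^{S_n\varphi}$ is replaced by a quasi-Bernoulli measure or by the norm of a product of positive matrices \cite{BMP,He,FFW,FL}.

On the carpets of Bedford and McMullen \cite{Bedford,McMullen}, and on the symbolic spaces that model them, a ball prescribes more digits of one coordinate than of the other. The singularity spectra of Bernoulli and Gibbs measures in this geometry were found in \cite{King,BM07}. Barral and Mensi \cite{BM} then treated Birkhoff averages and, more generally, almost-multiplicative functions $\psi$. They showed that the spectrum is the Legendre transform of an explicit concave function $\T_\psi$, and that $\T_\psi$ is differentiable.

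Their proof attaches an ergodic Gibbs measure to each parameter $q$. It derives the differentiability of $\T_\psi$ at $q\ne0$ from a result of the type proved in \cite{BM07} on the $L^q$-spectra of these measures, and obtains the lower bound from Ngai's theorem \cite{Ngai} and Kingman's ergodic theorem. The case $q=0$ needs separate arguments. This method reaches the points $\T_\psi'(q)$ but, as noted in \cite{BF}, not the endpoints of the spectrum. Barral and Feng \cite{BF} obtained the whole spectrum, for a much larger class of potentials, from their weighted thermodynamic formalism. They start from the subadditive and relativized variational principles and prove uniqueness and a Gibbs property for weighted equilibrium states. They then approximate an arbitrary invariant measure by such states and concatenate the approximations. Reeve \cite{Reeve} proved a conditional variational principle on the more general Lalley--Gatzouras repellers.

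In this paper we prove the theorem of \cite{BM}, endpoints included, directly from the finite sums $\T_n$ whose limit is $\T_\psi$. The first two derivatives of $\T_n$ are controlled by the mean and the variance of $\log\psi$ on a random word of length $n$. The parallelogram law shows that doubling the length multiplies the standard deviation by a factor smaller than $2$, up to an additive constant, and this rules out a corner of $\T_\psi$. For the lower bound at $\alpha$, we solve
$$
\T_n'(q)=\alpha+\frac qn
$$
and concatenate the corresponding random words independently. This equation has a solution for every $\alpha$, so the proof has no case distinction, and it does not use the differentiability of $\T_\psi$. The only outside results needed are Fekete's lemma, Kolmogorov's strong law and the mass distribution principle.

Several ingredients are borrowed. Our probability vectors are finite-level versions of the auxiliary measures of \cite{BM}, which go back to \cite{McMullen,King}. The upper bound is essentially that of \cite{BM} and rests on an observation of McMullen \cite{McMullen}. The error estimate for $\T_n$ is classical for quasi-Bernoulli measures \cite{BMP,He}. Concatenation is a standard route to lower bounds \cite{FFW,BF,Reeve}, and the term $q/n$ is the quadratic regularization of convex analysis. The correlation inequality and the doubling argument come from the theory of mixing sequences \cite{Bradley,Ibragimov}. What we contribute is the use of these last tools on $\T_n$, where they replace the Gibbs measures and the thermodynamic formalism.

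Section~\ref{defs} fixes the setting and Section~\ref{results} states the results. The main one, Theorem~\ref{main}, is proved in Section~\ref{proofmain}. In Section~\ref{proofothers} we deduce the spectrum of quasi-Bernoulli measures (Theorem~\ref{gibbs}) and that of Birkhoff averages on carpets (Theorem~\ref{carpet}). We do not discuss the local dimensions of Gibbs measures projected to the plane, for which \cite{BM} refers to the arguments of \cite{BM07}.

\section{Self-affine symbolic spaces and almost-multiplicative functions}\label{defs}

\subsection{The space and its balls}

Fix integers $2\le r_1\le r_2$. Throughout, $\log$ is the logarithm to base $r_2$ and $\ln$ is the natural logarithm. Put
$$
s=\log r_1\in(0,1],\qquad g(n)=\lceil n/s\rceil\ge n .
$$
Let $A_i=\{0,\dots,r_i-1\}$ and $\mathbb A_i=A_i^{\mathbb N^*}$. We write $x|n$ for the prefix of length $n$ of $x$, $[u]$ for the cylinder of a word $u$, $|u|$ for its length, and $x\wedge x'$ for the longest common prefix of $x$ and $x'$. The self-affine symbolic space is $\mathbb A_1\times\mathbb A_2$ with the metric
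$$
d\big((x,y),(x',y')\big)=\max\big(r_1^{-|x\wedge x'|},\,r_2^{-|y\wedge y'|}\big).
$$
The closed ball of radius $r_2^{-n}$ about $z=(x,y)$ is
$$
B_n(z)=[x|g(n)]\times[y|n].
$$
Its diameter is at most $r_2^{-n}$, and these balls form a partition $\mathcal F_n$. We regard $z$ as an infinite word over $A_1\times A_2$. For a word $w$ over this alphabet, $\bar w$ is the word formed by its first coordinates.

\subsection{Almost-multiplicative functions}

A nonnegative function $\psi$ on the finite words over $A_1\times A_2$ (equivalently, on the cylinders) is \emph{almost multiplicative} if there is $C>1$ such that
\begin{equation}\label{am}
C^{-1}\psi(w)\psi(w')\le\psi(ww')\le C\psi(w)\psi(w')\quad\text{for all }w,w',
\end{equation}
and the set $A$ of letters at which $\psi>0$ is not empty. The empty word is given the value $1$. The function $\psi$ is positive exactly on the words over $A$, and its support is $K=A^{\mathbb N^*}$. Let $\bar A=\{\bar a:a\in A\}$.

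On words over $A$ put $f=-\log\psi$. Then, with $M=\max_A|f|+\log C$,
\begin{equation}\label{aa}
|f(ww')-f(w)-f(w')|\le\log C,\qquad |f(w)|\le M|w|.
\end{equation}
For $q\in\R$, $n\ge1$ and $u\in\bar A^n$ define
$$
I_q(u)=\sum_{w\in A^n:\ \bar w=u}\psi(w)^q,\qquad
Z_n(q)=\sum_{u\in\bar A^n}I_q(u)^s,\qquad
\T_n(q)=-\frac{\log Z_n(q)}{sn}.
$$

\begin{proposition}\label{basic}
\begin{enumerate}
\item The function $I_q$ satisfies \eqref{am} on words over $\bar A$, with constant $C^{|q|}$. In particular $\log I_q(u)=O(|u|)$ for fixed $q$.
\item We have $|\log Z_{n+m}(q)-\log Z_n(q)-\log Z_m(q)|\le s|q|\log C$. The limit $\T_\psi(q)=\lim_n\T_n(q)$ exists, and
\begin{equation}\label{rate}
|\T_n(q)-\T_\psi(q)|\le\frac{|q|\log C}{n}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The words above $uu'$ are the concatenations of a word above $u$ and a word above $u'$. So (1) follows by raising \eqref{am} to the power $q$ and summing. Raising the result to the power $s$ and summing again gives the first inequality of (2). Finally, if $|a_{n+m}-a_n-a_m|\le D$, then the sequences $D+a_n$ and $D-a_n$ are subadditive. By Fekete's lemma, $a_n/n$ has a finite limit $a$ and $|a_n-na|\le D$. Take $a_n=\log Z_n(q)$.
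\end{proof}

The function $\T_\psi$ is the one introduced in \cite{BM}, where it is written as a topological pressure.

\subsection{The example of Birkhoff sums}\label{example}

Let $A\subset A_1\times A_2$ be nonempty and $K=A^{\mathbb N^*}$. Let $\varphi:K\to\R$ be continuous, with modulus of continuity $\osc$. The Dini condition $\int_0^1\osc(t)\,dt/t<\infty$ gives $V=\sum_{j\ge1}\osc(r_1^{-j})<\infty$. Under this condition, $S_n\varphi$ oscillates by at most $V$ on each cylinder of length $n$. Put $\psi(w)=\sup_{K\cap[w]}e^{S_{|w|}\varphi}$ for words over $A$, and $\psi(w)=0$ for the other words. Then
\begin{equation}\label{birk}
|\ln\psi(z|n)-S_n\varphi(z)|\le V\qquad(z\in K,\ n\ge1).
\end{equation}
Since $S_{n+m}\varphi=S_n\varphi+S_m\varphi\circ\sigma^n$, the function $\psi$ is almost multiplicative. Further examples, including norms of products of positive matrices, are given in \cite{BM}.

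\section{Main results}\label{results}

\subsection{Spectra on the symbolic space}

Let $\psi$ be almost multiplicative. For $\alpha\in\R$ put
$$
E_\psi(\alpha)=\Big\{z\in K:\ \lim_{n\to\infty}\frac{\log\psi(z|n)}{-n}=\alpha\Big\},\qquad
\T_\psi^*(\alpha)=\inf_{q\in\R}\big(\alpha q-\T_\psi(q)\big).
$$

\begin{theorem}\label{main}
(i) The function $\T_\psi$ is concave and differentiable on $\R$. It is non-decreasing if $\psi\le1$.

\smallskip
(ii) Let $\alpha\in\R$. If $\T_\psi^*(\alpha)<0$, then $E_\psi(\alpha)=\emptyset$. If $\T_\psi^*(\alpha)\ge0$, then $E_\psi(\alpha)\neq\emptyset$ and $\dim E_\psi(\alpha)=\T_\psi^*(\alpha)$.
\end{theorem}

\begin{remark}
In \cite{BM}, $\psi$ is normalized to be a probability measure, so that $\psi\le1$. Theorem~\ref{main} therefore contains \cite[Theorem 3.1]{BM}. It also covers the case $\T_\psi^*(\alpha)=0$, which is not included there.
\end{remark}

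Suppose now that $\psi(w)=\mu([w])$ for a Borel probability measure $\mu$, which is then called quasi-Bernoulli. Put
\begin{gather*}
E_\mu(\alpha)=\Big\{z\in K:\ \lim_{n\to\infty}\frac{\log\mu(B_n(z))}{-n}=\alpha\Big\},\\
\beta_\psi(q)=-\lim_{n\to\infty}\frac1{sn}\log\sum_{u\in\bar A^n}I_1(u)^{q(1-s)}I_q(u)^s .
\end{gather*}

\begin{theorem}\label{gibbs}
The function $\beta_\psi$ is well defined, concave, differentiable and non-decreasing. Part (ii) of Theorem~\ref{main} holds with $E_\mu$ and $\beta_\psi$ in place of $E_\psi$ and $\T_\psi$.
\end{theorem}

\subsection{Spectra on Sierpinski carpets}

Let $\mathbb T^2=\R^2/\mathbb Z^2$, with its usual metric and the map $T(x,y)=(r_1x,r_2y)$. The coding map
$$
\widetilde\pi(x,y)=\Big(\sum_{k\ge1}x_kr_1^{-k},\ \sum_{k\ge1}y_kr_2^{-k}\Big)
$$
from $\mathbb A_1\times\mathbb A_2$ to $\mathbb T^2$ is Lipschitz and satisfies $T\circ\widetilde\pi=\widetilde\pi\circ\sigma$. With $K$ as in Section~\ref{example}, the set $\widetilde K=\widetilde\pi(K)$ is a self-affine Sierpinski carpet. Let $\widetilde\varphi:\widetilde K\to\R$ satisfy the Dini condition. Then so does $\varphi=\widetilde\varphi\circ\widetilde\pi$, and we let $\psi$ be the function attached to $\varphi$ in Section~\ref{example}. Let $F(b)$ be the set of points of $\widetilde K$ at which $\frac1n\sum_{j<n}\widetilde\varphi\circ T^j$ tends to $b$.

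\begin{theorem}\label{carpet}
Let $b\in\R$ and $\alpha=-b/\ln r_2$. If $\T_\psi^*(\alpha)<0$, then $F(b)=\emptyset$. Otherwise $F(b)\ne\emptyset$ and $\dim F(b)=\T_\psi^*(\alpha)$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

In this section we write $\T$ for $\T_\psi$.

\subsection{Auxiliary probability vectors}

Define a probability vector on $A^n$, and its marginal on $\bar A^n$, by
$$
p_{n,q}(w)=\frac{\psi(w)^q\,I_q(\bar w)^{s-1}}{Z_n(q)},\qquad
\bar p_{n,q}(u)=\frac{I_q(u)^s}{Z_n(q)}.
$$
By \eqref{am} and Proposition~\ref{basic},
\begin{equation}\label{qb}
C^{-2|q|}\le\frac{p_{n+m,q}(ww')}{p_{n,q}(w)\,p_{m,q}(w')}\le C^{2|q|}\qquad(w\in A^n,\ w'\in A^m).
\end{equation}
Let $H(p)=-\sum p\log p$ denote the entropy of a probability vector.

\begin{proposition}\label{calculus}
If $W$ is a random word with law $p_{n,q}$, then
\begin{gather}
\T_n'(q)=\frac1n\,\E f(W),\qquad 0\le-\T_n''(q)\le\frac{\ln r_2}{n}\Var f(W),\label{deriv}\\
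H(p_{n,q})+(s^{-1}-1)H(\bar p_{n,q})=n\big(q\T_n'(q)-\T_n(q)\big).\label{entropy}
\end{gather}
\end{proposition}

\begin{proof}
Put $\xi=\ln\psi(W)=-f(W)\ln r_2$. Given $\bar W=u$, the word $W$ has law $\psi(w)^q/I_q(u)$. So the first two derivatives of $q\mapsto\ln I_q(u)$ are the conditional mean and variance of $\xi$. Differentiating $Z_n=\sum_ue^{s\ln I_q(u)}$, we get
$$
(\ln Z_n)'=s\,\E\xi,\qquad
(\ln Z_n)''=s\,\E\Var(\xi\mid\bar W)+s^2\Var\E(\xi\mid\bar W).
$$
Since $s\le1$, the last quantity lies in $[0,s\Var\xi]$. This proves \eqref{deriv}. For \eqref{entropy}, take expectations in the identity
$$
-\log p_{n,q}(W)-(s^{-1}-1)\log\bar p_{n,q}(\bar W)=qf(W)-n\T_n(q).\qedhere
$$
\end{proof}

By \eqref{deriv}, each $\T_n$ is concave, and it is non-decreasing if $\psi\le1$. Both properties pass to the limit $\T$.

\subsection{The differentiability of $\T$}

\begin{proposition}\label{variance}
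For each $R\ge1$ there are $\lambda\in(1,2)$ and $D>0$ such that $\Var f(W)\le D\lambda^{2k}$ whenever $k\ge0$, $|q|\le R$ and $W$ has law $p_{2^k,q}$.
\end{proposition}

\begin{proof}
For an interval $J\subset\{1,\dots,2^k\}$, let $W_J$ be the subword of $W$ in the positions $J$. Let $J'$ be an interval that begins just after $J$. Cut $W$ into a prefix, $W_J$, $W_{J'}$ and a suffix, apply \eqref{qb} at most three times, and sum over the prefix and the suffix. This shows that the law of $(W_J,W_{J'})$ is within a factor $C^{6R}$ of $p_{|J|,q}\otimes p_{|J'|,q}$. Its marginals are then within the same factor of $p_{|J|,q}$ and $p_{|J'|,q}$. Hence, with $c=C^{-18R}\in(0,1)$,
$$
\PP(W_J=w,\ W_{J'}=w')\ge c\,\PP(W_J=w)\,\PP(W_{J'}=w').
$$
Let $X=f(W_J)-\E f(W_J)$ and $Y=f(W_{J'})-\E f(W_{J'})$. Integrating $(X-Y)^2$ against this inequality gives $\E(X-Y)^2\ge c\,(\E X^2+\E Y^2)$. By the parallelogram law,
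$$
\E(X+Y)^2\le(2-c)(\E X^2+\E Y^2).
$$

Let $v_j$ be the largest standard deviation of $f(W_J)$ over the intervals $J$ of length $2^j$, and put $\lambda=\sqrt{4-2c}\in(1,2)$. By \eqref{aa}, $f(W_{J\cup J'})$ differs from $f(W_J)+f(W_{J'})$ by at most $\log C$. Therefore
$$
v_0\le M,\qquad v_{j+1}\le\lambda v_j+\log C\quad(0\le j<k),
$$
and $v_k\le\big(M+\log C/(\lambda-1)\big)\lambda^k$.
\end{proof}

\begin{corollary}\label{diff}
The function $\T$ is differentiable on $\R$.
\end{corollary}

\begin{proof}
Fix $q$ and apply Proposition~\ref{variance} with $R=|q|+1$. Take $n=2^k$ and $\delta=\lambda^{-k}$. By \eqref{rate} and \eqref{deriv},
\begin{equation}\label{second}
2\T(q)-\T(q+\delta)-\T(q-\delta)\le\frac{4R\log C}{n}+\delta^2\max_{[-R,R]}|\T_n''|=O(2^{-k}).
\end{equation}
By concavity, the left side is at least $\delta(\T'_-(q)-\T'_+(q))\ge0$, where $\T'_\pm$ are the one-sided derivatives. So $\T'_-(q)-\T'_+(q)=O((\lambda/2)^k)$, which tends to $0$ as $k\to\infty$.
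\end{proof}

\begin{remark}
The same estimate shows that $\T'$ is locally H\"older continuous. Indeed, \eqref{second} is locally uniform in $q$, and its left side is non-decreasing in $\delta$. That side is therefore $O(\delta^{\gamma})$ as $\delta\to0$, with $\gamma=\ln2/\ln\lambda>1$. By concavity it is at least $\frac\delta2\big(\T'(q-\frac\delta2)-\T'(q+\frac\delta2)\big)$.
\end{remark}

\subsection{The upper bound}

For $z=(x,y)\in K$ put
$$
\omega_q(B_n(z))=\psi(z|n)^q\,\frac{I_q(x|g(n))^s}{I_q(x|n)}.
$$
This number depends only on the ball.

\begin{proposition}\label{cover}
Let $q,\gamma\in\R$, and let $G\subset K$ be a nonempty set such that $\limsup_n\frac1n\log\omega_q(B_n(z))\ge-\gamma$ for all $z\in G$. Then $0\le\dim G\le\gamma-\T(q)$.
\end{proposition}

\begin{proof}
The balls of $\mathcal F_n$ that meet $K$ correspond to the pairs $(w,u)\in A^n\times\bar A^{g(n)}$ with $\bar w=u|n$. Summing first over $w$ and then over $u$, we find that their total weight is
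$$
\sum_B\omega_q(B)=Z_{g(n)}(q)=r_2^{-n\T(q)+o(n)}.
$$
Let $\ep>0$ and $t=\gamma-\T(q)+3\ep$. Let $\mathcal G_n$ consist of those balls for which $\omega_q(B)\ge r_2^{-n(\gamma+\ep)}$. Then $\#\mathcal G_n\le r_2^{n(t-\ep)}$ for large $n$. Each point of $G$ lies in a ball of $\mathcal G_n$ for infinitely many $n$. It follows that $t>0$ and that $\bigcup_{n\ge N}\mathcal G_n$ covers $G$ for every $N$. Since $\sum_n\#\mathcal G_n\,r_2^{-nt}<\infty$, we get $\dim G\le t$. Let $\ep\to0$.
\end{proof}

The next lemma is McMullen's observation \cite{McMullen}.

\begin{lemma}\label{mcm}
If $a_n=O(n)$, then $\limsup_n\frac1n(s\,a_{g(n)}-a_n)\ge0$.
\end{lemma}

\begin{proof}
The sequence $b_n=a_n/n$ is bounded, and $\frac1n(s\,a_{g(n)}-a_n)=b_{g(n)}-b_n+o(1)$. If the claim failed, there would be $\ep>0$ with $b_{g(n)}\le b_n-\ep$ for all large $n$. Iterating $g$ would then make $(b_n)$ unbounded.
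\end{proof}

\begin{corollary}\label{upper}
If $E_\psi(\alpha)\ne\emptyset$, then $0\le\dim E_\psi(\alpha)\le\T^*(\alpha)$.
\end{corollary}

\begin{proof}
Let $q\in\R$ and $z=(x,y)\in E_\psi(\alpha)$. Lemma~\ref{mcm} with $a_n=\log I_q(x|n)$ gives $\limsup_n\frac1n\log\omega_q(B_n(z))\ge-\alpha q$. Apply Proposition~\ref{cover} with $\gamma=\alpha q$, and take the infimum over $q$.
\end{proof}

\subsection{The lower bound}

We use two classical facts.
\begin{itemize}
\item \emph{Kolmogorov's strong law.} If $\xi_1,\xi_2,\dots$ are independent real random variables and $\sum_i i^{-2}\Var\xi_i<\infty$, then $\sum_{i\le m}(\xi_i-\E\xi_i)=o(m)$ almost surely.
\item \emph{The mass distribution principle} \cite{Bil,Falconer}. Let $\nu$ be a Borel probability measure on $\mathbb A_1\times\mathbb A_2$ with $\liminf_n-\frac1n\log\nu(B_n(z))\ge t$ for $\nu$-almost every $z$. Then every Borel set of full $\nu$-measure has dimension at least $t$.
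\end{itemize}

\begin{proposition}\label{lower}
If $\T^*(\alpha)\ge0$, then $E_\psi(\alpha)\ne\emptyset$ and $\dim E_\psi(\alpha)\ge\T^*(\alpha)$.
\end{proposition}

\begin{proof}
\emph{Choice of the laws.} By \eqref{aa} and \eqref{deriv}, the continuous function $\T_n'$ is bounded. So there is $q_n\in\R$ with
$$
\T_n'(q_n)=\alpha+\frac{q_n}n .
$$
Write $p_n=p_{n,q_n}$ and $\bar p_n=\bar p_{n,q_n}$, and put $h_n=H(p_n)/n$ and $\bar h_n=H(\bar p_n)/n$. These two numbers lie in $[0,\log\#A]$. By \eqref{entropy} and \eqref{rate},
$$
h_n+(s^{-1}-1)\bar h_n=\alpha q_n-\T_n(q_n)+\frac{q_n^2}n\ge\T^*(\alpha)+\frac{q_n^2-|q_n|\log C}{n}.
$$
The left side is bounded, so $q_n=O(\sqrt n)$ and $\T_n'(q_n)\to\alpha$. Choose an infinite set $\mathcal N$ of integers along which $(h_n,\bar h_n)$ converges, say to $(h,\bar h)$. Since $q^2-|q|\log C$ is bounded below,
\begin{equation}\label{limit}
h+(s^{-1}-1)\bar h\ge\T^*(\alpha).
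\end{equation}
For $w\in A^n$ put
$$
X(w)=\big(f(w),\,-\log p_n(w),\,-\log\bar p_n(\bar w)\big)\in\R^3.
$$
The mean of $X/n$ under $p_n$ is $(\T_n'(q_n),h_n,\bar h_n)$, which tends to $(\alpha,h,\bar h)$ along $\mathcal N$.

\smallskip
\emph{Concatenation.} Put $M_n=n+\max_{A^n}\|X\|$. Let $\ell_i$ be the largest $n\in\mathcal N$ with $M_n\le i^{1/3}$, or $\min\mathcal N$ if there is none. Then $\ell_i\to\infty$ and $M_{\ell_i}=O(i^{1/3})$. Take independent random words $W_i$ with laws $p_{\ell_i}$, and let $\nu$ be the law of
$$
z=W_1W_2W_3\cdots\in K.
$$
Let $m(n)$ be the number of blocks $W_i$ entirely contained in $z|n$. Since $\ell_i\to\infty$, we have $m(n)=o(n)$. Since $\ell_i=O(i^{1/3})$, these blocks have total length $n-o(n)$. Hence $\sum_{i\le m(n)}\E X(W_i)=n(\alpha,h,\bar h)+o(n)$. The coordinates of $X(W_i)$ have variance $O(i^{2/3})$, so the strong law gives, almost surely,
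\begin{equation}\label{lln}
\sum_{i\le m(n)}X(W_i)=n\,(\alpha,h,\bar h)+o(n).
\end{equation}

By \eqref{aa}, $f(z|n)=\sum_{i\le m(n)}f(W_i)+o(n)$. So the first coordinate of \eqref{lln} shows that $\nu(E_\psi(\alpha))=1$. Next, every point of $B_n(z)$ shares with $z$ the blocks $W_i$ for $i\le m(n)$ and the first coordinates $\bar W_i$ for $i\le m(g(n))$. By independence,
$$
\nu(B_n(z))\le\prod_{i\le m(n)}p_{\ell_i}(W_i)\prod_{m(n)<i\le m(g(n))}\bar p_{\ell_i}(\bar W_i).
$$
The other two coordinates of \eqref{lln}, together with \eqref{limit}, now give, almost surely,
$$
-\log\nu(B_n(z))\ge nh+(g(n)-n)\bar h-o(n)\ge n\T^*(\alpha)-o(n).
$$
The mass distribution principle concludes the proof.
\end{proof}

Corollaries~\ref{diff} and~\ref{upper} and Proposition~\ref{lower} complete the proof of Theorem~\ref{main}.

\begin{remark}\label{extra}
Let $f_1$ be another function on words over $A$ that satisfies \eqref{aa}, with its own constants. In the last proof we may choose $\mathcal N$ so that the bounded sequence $\frac1n\sum_wp_n(w)f_1(w)$ also converges along $\mathcal N$, and append $f_1$ to $X$ as a fourth coordinate. Then $f_1(z|n)/n$ converges $\nu$-almost surely, for the same reason as $f(z|n)/n$. So Proposition~\ref{lower} also holds for the set of $z\in E_\psi(\alpha)$ at which $f_1(z|n)/n$ converges.
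\end{remark}

\section{Proofs of Theorems~\ref{gibbs} and~\ref{carpet}}\label{proofothers}

\begin{proof}[Proof of Theorem~\ref{gibbs}]
As in \cite{BF}, we reduce the problem to one almost-multiplicative function. On words over $A$ put
$$
\psi^\sharp(w)=\psi(w)\,I_1(\bar w)^{1/s-1},
$$
extend it by $0$, and mark the associated objects with $\sharp$. By Proposition~\ref{basic}, $\psi^\sharp$ is almost multiplicative, and $\psi^\sharp\le1$ because $I_1(u)=\mu([u]\times\mathbb A_2)$. Since $(I_q^\sharp)^s=I_1^{q(1-s)}I_q^s$, we have $\beta_\psi=\T_{\psi^\sharp}$. The stated properties of $\beta_\psi$ follow from Theorem~\ref{main}(i).

Let $z=(x,y)\in K$. The ball $B_n(z)$ is a disjoint union of cylinders of length $g(n)$. Summing \eqref{am} over them and using Proposition~\ref{basic}(1), we see that $\mu(B_n(z))$ is within a constant factor of $\psi(z|n)I_1(x|g(n))/I_1(x|n)$. With $\chi=s^{-1}\log I_1$, this reads
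\begin{equation}\label{ball}
\log\mu(B_n(z))=\log\psi^\sharp(z|n)+s\chi(x|g(n))-\chi(x|n)+O(1).
\end{equation}
Thus $z\in E_\mu(\alpha)$ as soon as $z\in E_{\psi^\sharp}(\alpha)$ and $\chi(x|n)/n$ converges. If $\beta_\psi^*(\alpha)\ge0$, then Remark~\ref{extra}, applied to $\psi^\sharp$ and $f_1(w)=\chi(\bar w)$, shows that $E_\mu(\alpha)$ is nonempty and has dimension at least $\beta_\psi^*(\alpha)$.

For the upper bound, fix $q$ and put $a_n=\log I_q^\sharp(x|n)-q\chi(x|n)=O(n)$. By \eqref{ball},
$$
\log\omega_q^\sharp(B_n(z))=q\log\mu(B_n(z))+s\,a_{g(n)}-a_n+O(1).
$$
By Lemma~\ref{mcm}, if $E_\mu(\alpha)$ is nonempty, it satisfies the hypothesis of Proposition~\ref{cover} for $\psi^\sharp$ with $\gamma=\alpha q$. Hence $0\le\dim E_\mu(\alpha)\le\alpha q-\beta_\psi(q)$ for every $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{carpet}]
By \eqref{birk} and $T\circ\widetilde\pi=\widetilde\pi\circ\sigma$, we have $F(b)=\widetilde\pi(E_\psi(\alpha))$. It remains to see that $\widetilde\pi$ preserves the dimension of every set. It does not increase dimension, being Lipschitz. Conversely, it sends the balls of $\mathcal F_n$ to the distinct closed rectangles of a grid, whose sides lie between $r_2^{-n}/r_1$ and $r_2^{-n}$. A subset of $\mathbb T^2$ of diameter at most $r_2^{-n}$ meets a number of these rectangles that is bounded independently of $n$. Its preimage is therefore covered by a bounded number of balls of $\mathcal F_n$. So $\widetilde\pi$ does not decrease dimension either.
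\end{proof}

\end{document}
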